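\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcap}{\mathsf{Cap}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1:}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{When Random Delays Bound the Capacity of a Continuous-time Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can random timing errors explain why a channel carries only finitely many bits per unit of time? Khanna and Sudan studied this question in a model where the sender may subdivide time arbitrarily finely. They found that independent exponential delays leave the capacity infinite, and their finite bounds all required an adversary. We show that no adversary is needed. There are stochastic channels in which every delay is exponential, any two delays are as weakly correlated as we please, and the capacity is finite. This holds even with no signal noise, an exact receiver and perfect feedback.

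We then classify all memoryless, symmetric delay mechanisms. Each is described by a probability measure on $[0,1]$. We give a necessary and sufficient condition on this measure for finite capacity and, at every positive noise level, a formula for the capacity up to a constant factor. Finally, among all stationary mixing processes of exponential delays with pairwise maximal correlation at most $\rho$, we show that the smallest capacity is $\Theta(\rho^{-1/3})$ as $\rho\to0$.
\end{abstract}

\section{Introduction}

A signal on a wire has a continuum of possible strengths at each of a continuum of times, and yet we expect the wire to have a finite capacity. The classical explanation~\cite{Shannon} has two parts. Noise limits the number of strengths that can be told apart, and a bound on the bandwidth limits the number of times that matter. The first part describes something the channel does. The second is a restriction placed on the signals.

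Khanna and Sudan~\cite{KS} asked whether this restriction could be replaced by a second kind of error, namely an unpredictable delay. Their sender transmits $M$ bits per unit of time, for an $M$ of its choice. Each bit may be flipped, each is delayed by about one unit of time, and bits that arrive together are added. They proved that the capacity stays bounded as $M\to\infty$ if an adversary chooses the delays, or chooses the flips after seeing the delays. With random flips and independent exponential delays, they proved that it is unbounded. This left no stochastic explanation of finite capacity within the model. The explanations they list in closing are a discrete universe, costly measurement, band-limited signals and adversarial nature.

Ivan, Mitzenmacher, Thaler and Yuen~\cite{IMTY} went on to find sharp thresholds for finite capacity when the receiver saturates, again with adversarial delays. Random delays of identical particles are studied in molecular communication (see \cite{EC,FMEG,RM}), with the particles travelling independently. The single-server queue of Anantharam and Verd\'u~\cite{AV} has finite timing capacity, but it passes only a bounded number of packets per unit of time, and its delays grow with the load. The closest phenomenon we know is due to Koch and Lapidoth~\cite{KL}. They showed that a multipath fading channel whose path strengths decay no faster than geometrically has capacity bounded in the transmit power. Time is discrete in their model, so the question of unlimited subdivision does not arise.

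In this work we show that random delays can bound the capacity, and for memoryless delays we determine exactly when they do. We keep the sender, the receiver and the exponential delay law of~\cite{KS}, and drop only the independence of the delays. Packets that share a medium also share its fluctuations. Independent errors average out as $M$ grows, but shared ones do not.

Dependence by itself is not enough. Suppose that at random moments the medium releases each waiting packet with probability $p$. If $p$ is always the same, then one release tells the receiver the content of the queue almost exactly, and the capacity is infinite. The capacity is also infinite if very small releases are too frequent, since the receiver can then average over them. It is finite precisely when the statistics of the releases change only by a finite amount, measured in relative entropy, under a change of scale. One example is the queue in which, for every $j$, a batch of $j$ packets leaves at rate $1/j$ whenever $j$ packets are present.

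Our main theorem gives the capacity of every memoryless symmetric queue up to a constant factor. When it is finite, delay alone removes both sources of infinity: the channel has a finite capacity even without noise, and even if the sender may inject many packets at once. We also determine how much dependence this takes. Correlation $\rho$ can bring the capacity down to order $\rho^{-1/3}$, and no stationary mixing process of exponential delays, memoryless or not, brings it lower.

\smallskip\noindent
{\bf Organization:} The model and the theorems are in Section~\ref{sec:prelims}. Section~\ref{sec:finite} proves the upper bounds. Section~\ref{sec:infinite} proves the lower bounds, which include all the cases of infinite capacity. Section~\ref{sec:conclude} discusses what remains open.

\section{Preliminaries, Model, and Results}
\label{sec:prelims}

Logarithms are natural and information is measured in nats. The letters $c,C$ denote positive absolute constants, and $c_\eps,C_\eps$ depend only on $\eps$. Their values may change from line to line.

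\subsection{Continuous channels}

We use the discretization of~\cite{KS}. Fix a granularity $M$, a duration $T$ and a noise level $\eps\in[0,\frac12)$. Write $\eta=1-2\eps$.
\begin{description}
\item[Encoding:] A uniformly random message is mapped to bits $X_1,\dots,X_{MT}$. Packet $j$ carries $X_j$ and enters the channel at time $t_j=(j-1)/M$.
\item[Noise:] Each bit is flipped independently with probability $\eps$, giving $Z_j$. A packet with $Z_j=1$ is called a \emph{one}.
\item[Delay:] Packet $j$ leaves at time $t_j+\Delta_j$. Each $\Delta_j$ is exponential with mean $1$. The sequence $(\Delta_j)$ is independent of the message and the noise.
\item[Decoding:] For each $i\le MT$ the receiver sees the number of ones that leave during $(\frac{i-1}M,\frac iM]$. It then guesses the message.
\end{description}
The \emph{capacity} is the supremum over $M$ of the rates, per unit of time, that are achievable with error probability tending to $0$ as $T\to\infty$. With \emph{feedback}, $X_j$ may also depend on what has been received by time $t_j$.

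\subsection{Channel models}

It remains to specify the joint law of the delays. We regard the packets in transit as a queue. A \emph{memoryless queue} is one with the following three properties.
\begin{enumerate}
\item When $n$ packets are present, each set of $j\ge1$ of them leaves together, the others staying, at a rate $\lambda_{n,j}$. This rate depends neither on the past nor on the identities of the packets.
\item The delays of a group of packets have the same law whatever other packets are sent. In terms of rates, $\lambda_{n,j}=\lambda_{n+1,j}+\lambda_{n+1,j+1}$.
\item The mean delay is one, that is, $\lambda_{1,1}=1$.
\end{enumerate}
The second property rules out congestion, and makes the queue one fixed medium for all $M$. These are the extendible Marshall--Olkin laws~\cite{MO,MS}. Their classification is known, and we use the parametrization that Pitman~\cite{Pitman} introduced for coalescents.

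\begin{proposition}
Memoryless queues correspond bijectively to probability measures $\Lambda$ on $[0,1]$, through $\lambda_{n,j}=\int p^{j-1}(1-p)^{n-j}\,\Lambda(dp)$.
\end{proposition}
\begin{proof}
By property 2, the $r$th alternating difference of the sequence $(\lambda_{j,j})_{j\ge1}$ is $\lambda_{j+r,j}\ge0$. By Hausdorff's moment theorem, $\lambda_{j,j}=\int p^{j-1}d\Lambda$ for a unique probability measure $\Lambda$. Taking differences gives the formula. Conversely, the formula satisfies properties 2 and 3.
\end{proof}

The queue can be realized as follows. Put $b=\Lambda(\{0\})$ and $\nu(dp)=\Lambda(dp)/p$ on $(0,1]$. \emph{Shocks} $(t,p)$ form a Poisson process of intensity $dt\,\nu(dp)$. At a shock, each packet present leaves independently with probability $p$. Each packet also leaves on its own at rate $b$. Given the shocks, the packets are independent, and one that enters at time $s$ is still present at time $t$ with probability
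\[
R(s,t)=e^{-b(t-s)}\prod_{\text{shocks }(t',p),\ s<t'\le t}(1-p),\qquad \E R(s,t)=e^{-(t-s)}.
\]
We write $\mcap(\Lambda,\eps)$ for the capacity. The independent delays of~\cite{KS} are the case $b=1$.

We also consider delays with memory. A \emph{delay process} assigns to each $M$ a stationary mixing sequence $(\Delta_j)_{j\in\Z}$ of exponential variables of mean $1$. It is \emph{$\rho$-correlated} if, for all $i\ne j$ and all bounded $f,g$,
\[
|\Cov(f(\Delta_i),g(\Delta_j))|\le\rho\sqrt{\Var f(\Delta_i)\,\Var g(\Delta_j)}.
\]

\subsection{Our results}

Let $\mu$ be the image of $\nu$ under $p\mapsto\log p$. If $\Lambda$ has a density $\lambda$, then $\mu$ has the density
\[
k(u)=\lambda(e^u)\quad(u<0),\qquad k(u)=0\quad(u\ge0),
\]
and $\int e^uk(u)\,du=1$. For a bounded interval $A$, let $k_A$ be the average of $k$ on $A$, and let $\Ent(A)=\int_Ak\log(k/k_A)$. This is nonnegative, and measures how far $k$ is from constant on $A$. Define
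\begin{equation}\label{eq:W}
J(\delta)=\frac1\delta\int_\R\Ent([u,u+\delta])\,du,
\qquad
W=W(\Lambda)=\inf_{0<\delta\le1}\Big(\frac1\delta+J(\delta)\Big).
\end{equation}
If $\Lambda$ has no density, set $J\equiv\infty$ and $W=\infty$. Informally, $J(\delta)$ is the rate at which the output reveals the content of the queue to a receiver who already knows it within a factor $e^\delta$. When $W<\infty$ we also use
\[
\kappa=\int\log\frac1{1-p}\,\nu(dp).
\]
We have $\kappa\ge1$, and $\kappa\le2$ if $\Lambda$ is supported on $[0,\frac12]$. Lemma~\ref{lem:ref} shows that $\kappa\le CW$ always.

\begin{theorem}[Capacity Formula]\label{thm:formula}
For every memoryless queue $\Lambda$ and every $0<\eps<\frac12$,
\[
c_\eps W(\Lambda)\le\mcap(\Lambda,\eps)\le C_\eps W(\Lambda).
\]
Without noise, $\mcap(\Lambda,0)\ge cW$, and if $W<\infty$ then $\mcap(\Lambda,0)\le C\kappa W<\infty$. The upper bounds also hold with feedback.
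\end{theorem}

\begin{theorem}[Finite and Infinite Capacity]\label{thm:dichotomy}
Let $0\le\eps<\frac12$. With or without feedback, a memoryless queue has finite capacity if and only if $\Lambda$ has a density and $\int_\R\Ent([u,u+1])\,du<\infty$.
\end{theorem}

For example, let $\Lambda$ be the Beta law with density proportional to $p^{\alpha-1}(1-p)^{\gamma-1}$. Then $k\log k$ is locally integrable. As $u\to-\infty$, the quantity $\Ent([u,u+1])$ is $\Theta(e^{(\alpha-1)u})$ if $\alpha\ne1$, and $O(e^{2u})$ if $\alpha=1$. So the capacity is finite exactly when $\alpha\ge1$. The example in the introduction is $\alpha=\gamma=1$.

\begin{theorem}[Weak Correlations]\label{thm:rho}
Let $0\le\eps<\frac12$, and let $\rho>0$ be small enough in terms of $\eps$. Every $\rho$-correlated delay process has capacity at least $c_\eps\rho^{-1/3}$. There is a $\rho$-correlated memoryless queue whose capacity, even with feedback, is at most $C\rho^{-1/3}$.
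\end{theorem}

Theorem~\ref{thm:formula} follows from Lemma~\ref{lem:upper}, Fano's inequality and Lemma~\ref{lem:lower}. Theorem~\ref{thm:dichotomy} follows from it, because $W<\infty$ is equivalent to $J(1)<\infty$ by Lemma~\ref{lem:ref}. Theorem~\ref{thm:rho} combines Lemmas~\ref{lem:beta} and~\ref{lem:rho}.

\subsection{Tools}

For $x,y\ge0$ let $d(x\|y)=x\log(x/y)-x+y$, with the value $\infty$ if $x>0=y$. For $\sigma$-finite measures $\alpha,\beta$, let $D(\alpha\|\beta)$ be the integral of $d$ applied to their densities with respect to a common dominating measure. For probability measures this is the usual relative entropy. We use three elementary facts:
\begin{gather}
(\sqrt x-\sqrt y)^2\le d(x\|y)\le C\big(1+\log_+(x/y)\big)(\sqrt x-\sqrt y)^2,\label{eq:hell}\\
d(x\|y)=\sup_{f\in\R}\big(xf-y(e^f-1)\big),\label{eq:young}\\
\int_Ad(k(u)\|y)\,du=\Ent(A)+d\big(\mu(A)\,\big\|\,y|A|\big).\label{eq:pyth}
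\end{gather}
For the upper bound in~\eqref{eq:hell}, note that $d(x\|1)/(\sqrt x-1)^2$ extends continuously to $[0,\infty)$ and is asymptotic to $\log x$. By~\eqref{eq:pyth}, $\Ent(A)=\min_y\int_Ad(k\|y)$. Hence $\Ent(A)$ increases with $A$, and $\delta J(\delta)$ increases with $\delta$. If $\mu_\theta$ denotes $\mu$ translated by $\theta$, minimizing pointwise also gives
\begin{equation}\label{eq:Jmin}
J(\delta)=\min_g\frac1\delta\int_0^\delta D(\mu_\theta\|g)\,d\theta
\end{equation}
when $\Lambda$ has a density. We identify a density with its measure throughout.

The next two propositions are standard.

\begin{proposition}[see \cite{Gray}]\label{prop:info}
Let $U,V$ be random variables.
\begin{enumerate}
\item For every probability measure $q$, $I(U;V)\le\E\,D(\mathrm{Law}(V|U)\,\|\,q)$.
\item If $G(U,V)$ is integrable and $\E\,e^{G(u,V)}\le1$ for every fixed $u$, then $I(U;V)\ge\E\,G(U,V)$.
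\item $I(U;V)$ is the supremum of the mutual information between finite quantizations of $U$ and $V$. The cells may be taken from any algebras that generate $\sigma(U)$ and $\sigma(V)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[see \cite{Bremaud,Jacod}]\label{prop:pp}
Consider marked point processes on a bounded time interval, with predictable intensities $\alpha_t(dv)\,dt$ of bounded total mass.
\begin{enumerate}
\item If two laws have intensities $\alpha_t$ and $\beta_t$, given as functions of the past of the process, then their relative entropy is at most $\E\int D(\alpha_t\|\beta_t)\,dt$. The expectation is under the first law.
\item The intensity in a smaller filtration to which the process is adapted is a predictable version of the conditional expectation of $\alpha_t$.
\item For bounded predictable $f$, the variable $\exp\big(\sum_{\text{points}}f(t,v)-\iint(e^{f(t,v)}-1)\,\alpha_t(dv)\,dt\big)$ has expectation at most $1$.
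\end{enumerate}
\end{proposition}

\section{Finite Capacity Regime}
\label{sec:finite}

In this section the receiver is given the exact departure times of the ones. The first part of the following lemma also gives the sender much more freedom than the model does.

\begin{lemma}\label{lem:upper}
Suppose $W<\infty$. Let $w$ be a random variable independent of the randomness of the queue. Suppose that at most $P\ge1$ ones enter the initially empty queue during $[0,T]$, at times determined by $w$ and the departures of ones so far. Let $Y$ be the record of these departures up to time $T$.
\begin{enumerate}
\item We have $I(w;Y)\le CW(\kappa T+\log P)$.
\item Suppose the ones come from an encoder of granularity $M$, possibly with feedback, followed by noise $\eps>0$. Let $w$ consist of the message and the flips. Then $I(w;Y)\le C_\eps W(T+\sqrt M)$.
\end{enumerate}
\end{lemma}

In our model $P=MT$, so $\log P=o(T)$ for every fixed $M$.

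\step{Proof Idea}
The sender can influence the output only through the number $n$ of ones in the queue. We help the receiver by showing it a ``gauge'' that follows $\log n$ to precision about $\delta$. The sender can raise $\log n$ at will, but only the queue can lower it, and the queue does so at a bounded average speed. So the gauge moves only about $1/\delta$ steps per unit of time. Given the gauge, the departures reveal information at rate about $J(\delta)$. These are the two terms of $W$.

Bounding information against a chosen output law is a standard method~\cite{LM}, and a telescoping bound on a logarithmic signal level appears in~\cite{KL}. The idea that infinitely many shocks may reveal only finitely much about a scale comes from the quasi-invariance of the gamma process~\cite{TVY}.

\subsection{The cost of not knowing the scale}

\begin{lemma}\label{lem:ref}
Let $0<\delta\le1$ with $J(\delta)<\infty$, and put $h=\delta/3$. There is a density $g$ such that
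\begin{equation}\label{eq:ref}
D(\mu_\theta\|g)\le C(1+|\theta|/h)^3J(\delta)\qquad\text{for all }\theta\in\R.
\end{equation}
Moreover $J(1)<\infty$, $J(\delta)\ge c\delta^2$, and $\kappa\le C(1/\delta+J(\delta))$.
\end{lemma}
\begin{proof}
Let $A_i=[ih,(i+1)h)$ and $a_i=\mu(A_i)$. For $u\in[(i-1)h,ih]$ the interval $[u,u+\delta]$ contains $A_i\cup A_{i+1}$. Hence $\sum_i\Ent(A_i\cup A_{i+1})\le3J(\delta)$. By~\eqref{eq:pyth} and~\eqref{eq:hell},
\[
\Ent(A_i\cup A_{i+1})\ge\Ent(A_i)+\Ent(A_{i+1})+\tfrac12(\sqrt{a_i}-\sqrt{a_{i+1}})^2.
\]
Therefore
\begin{equation}\label{eq:grid}
\sum_i\Ent(A_i)\le2J(\delta),\qquad s:=\sum_i(\sqrt{a_i}-\sqrt{a_{i+1}})^2\le6J(\delta).
\end{equation}
Since $a_i=0$ for $i\ge0$, Cauchy--Schwarz gives $a_{-l}\le ls$ for $l\ge1$. Thus $1=\int e^uk\le\sum_{l\ge1}e^{-(l-1)h}ls\le Cs/h^2$, which proves $J(\delta)\ge c\delta^2$.

Let $g_i=\frac13\sum_{r\in\Z}2^{-|r|}a_{i+r}$, a finite weighted average, and let $g=g_i/h$ on $A_i$. For any integer $l$ we have $a_i\le3\cdot2^{|l|}g_{i+l}$. By~\eqref{eq:hell} and the convexity of $y\mapsto(\sqrt x-\sqrt y)^2$,
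\[
\sum_id(a_i\|g_{i+l})\le C(1+|l|)\sum_r2^{-|r|}\sum_i(\sqrt{a_i}-\sqrt{a_{i+l+r}})^2\le C(1+|l|)^3s,
\]
because the innermost sum is at most $(l+r)^2s$. Now take $l=\lfloor\theta/h\rfloor$. If $u\in A_i$ then $u+\theta\in A_{i+l}\cup A_{i+l+1}$. So~\eqref{eq:pyth} gives
\[
D(\mu_\theta\|g)=\int d\big(k(u)\,\|\,g(u+\theta)\big)du\le\sum_{l'\in\{l,l+1\}}\sum_i\big(\Ent(A_i)+d(a_i\|g_{i+l'})\big).
\]
This proves~\eqref{eq:ref}, and $J(1)<\infty$ follows from~\eqref{eq:Jmin}.

Finally, $\kappa=-\int k(u)\log(1-e^u)\,du$. The range $u\le-1$ contributes at most $2$. On $[-1,0)$ we have $-\log(1-e^u)\le1+\log(1/|u|)$. Also $\mu([-1,0))\le e$, and each cell meeting this range has $a_i\le4$. Apply~\eqref{eq:young} on these cells with $y=a_i/h$ and $f=\frac12\log(1/|u|)$. This gives
\[
\frac12\int_{-1}^0k(u)\log\frac1{|u|}\,du\le\sum_i\Ent(A_i)+\frac4h\int_{-1}^0|u|^{-1/2}du\le2J(\delta)+\frac8h.\qedhere
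\]
\end{proof}

The next lemma lets us handle the discreteness of packets uniformly in their number. It is classical (see~\cite{AS}), and we include the short proof.

\begin{lemma}\label{lem:bin}
For $n\ge1$ and $0<p<1$, $D(\Bin(n,p)\,\|\,\Poi(np))\le\log\frac1{1-p}$.
\end{lemma}
\begin{proof}
Let $f(x)=\log\frac{1-x}{1-p}$. The logarithm of the ratio of the two probabilities at $j\le n$ is
\[
\sum_{i=0}^{j-1}f(i/n)+n\log(1-p)+np.
\]
Since $f$ decreases and $f(p)=0$, the sum over $i$ is at most $f(0)+n\int_0^pf=f(0)-np-n\log(1-p)$. So the logarithm is at most $f(0)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:upper}}

Choose $\delta\le1$ with $1/\delta+J(\delta)\le2W$, and take $h,g$ from Lemma~\ref{lem:ref}. Note that $b=0$. Let $n_t$ be the number of ones in the queue. Write $\bar n=\max(n,1)$ and $\theta=\log\bar n$. In all intensities, the state is evaluated just before time $t$.

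\step{The gauge}
The gauge is an integer $z_t$, with $z_0=0$, such that $hz_t$ follows a function $\psi(n_t)$. It provides an estimate $\hat\theta$ of $\theta$. For the two parts of the lemma we take
\begin{align*}
\text{part 1:}\quad&\psi(n)=\log\bar n,&&\hat\theta=hz;\\
\text{part 2:}\quad&\psi(n)=(\bar n/M)^{1/12},&&\hat\theta=\log M+12\log\big(h(z+1)\big).
\end{align*}
Let $m$ be the number $(\psi(n)-hz)/h$ rounded toward zero. When $m\neq0$, the gauge moves by $m$ at rate $r(m)=W2^{|m|}$, using fresh randomness. Put $r(0)=0$. The gauge never overshoots, so $0\le hz\le\psi(P)$.

A move lowers $|\psi(n)-hz|$ by exactly $h|m|$, and this quantity rises only when $\psi(n_t)$ changes. Let $\mathrm{TV}$ be the total variation of $\psi(n_t)$ up to time $T$, starting from the empty queue. Then
\begin{equation}\label{eq:moves}
\E\int_0^Tr(m)|m|\,dt\le\frac{\psi(0)+\E\,\mathrm{TV}}h\le6W(1+\E\,\mathrm{TV}).
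\end{equation}

Let $\Gamma=0$ in part 1, and $\Gamma=\psi^{-6}=(M/\bar n)^{1/2}$ in part 2. We claim that
\begin{equation}\label{eq:error}
(1+|\theta-\hat\theta|/h)^3\le C(2^{|m|}+\Gamma).
\end{equation}
In part 1 this holds because $|\theta-\hat\theta|\le h(|m|+1)$. In part 2 put $y=h(z+1)\ge h$. Then $|\psi-y|\le h(|m|+2)$, and so $\psi/y\le|m|+3$. Therefore
\[
|\theta-\hat\theta|=12\,|\log(\psi/y)|\le\frac{12\,|\psi-y|}{\min(\psi,y)}\le\frac{12h(|m|+3)^2}\psi.
\]
Now~\eqref{eq:error} follows from $(|m|+3)^6\psi^{-3}\le(|m|+3)^{12}+\psi^{-6}$.

\step{The enhanced output}
Let $O$ be the following marked point process. It records each move of the gauge, with mark $m$. It also records each shock $(t,p)$ at which $j\ge1$ ones leave, with mark $(v,j)$, where $v=\log(np)$. The output $Y$ is a function of $O$. Given $w$, the past of $O$ determines $n$ and $z$. When $n\ge1$, the marks $(v,j)$ have intensity
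\[
k(v-\theta)\,\Bin(n,e^v/n)(j),\qquad j\ge1,
\]
of total mass at most $n$. When $n=0$ their intensity is zero.

We compare this with a law $q$ that does not involve $w$. Under $q$, each move $m'\neq0$ occurs at rate $W2^{-|m'|}$, and the marks $(v,j)$ have intensity
\[
g(v-\hat\theta)\,\Poi(e^v)(j),\qquad j\ge1.
\]
Here $\hat\theta$ is computed from the sum of the past moves, clipped to the finite range that $z$ can take.

\step{Capacity Analysis}
We bound the divergence between the two intensities. The moves contribute at most $2r(m)|m|+2W$.

For the departures, suppose first that $n\ge1$. Including the term $j=0$ can only increase the divergence. By the chain rule and Lemma~\ref{lem:bin}, it is at most
\[
D(\mu_{\theta-\hat\theta}\|g)+\int D(\Bin(n,p)\,\|\,\Poi(np))\,\nu(dp)\le D(\mu_{\theta-\hat\theta}\|g)+\kappa\le CW(2^{|m|}+\Gamma).
\]
The last step uses Lemma~\ref{lem:ref} and~\eqref{eq:error}. If $n=0$, the divergence is the total departure rate under $q$. By~\eqref{eq:hell} we have $y\le2x+2d(x\|y)$. So this rate is at most $2$ plus twice the divergence for $n=1$. The states $n=0$ and $n=1$ have the same $\theta$, $m$ and $\Gamma$, and hence the same bound holds. This also shows that the total intensity of $q$ is bounded.

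Since $W2^{|m|}\le W+r(m)|m|$, Propositions~\ref{prop:info}(1) and~\ref{prop:pp}(1), together with~\eqref{eq:moves}, give
\begin{equation}\label{eq:master}
I(w;Y)\le I(w;O)\le CW\Big(1+T+\E\,\mathrm{TV}+\int_0^T\E\,\Gamma\,dt\Big).
\end{equation}
Note that $\mathrm{TV}$ is at most $\psi(n_T)$ plus twice the total decrease of $\psi(n_t)$.

\step{Part 1}
A shock of size $p$ leaves behind $n'\sim\Bin(n,1-p)$ ones. For $i\ge2$ we have $\frac i{i-1}\le(\frac{i+1}i)^2$, so $\psi(n)-\psi(n')\le2\log\frac{n+1}{n'+1}$. Also
\[
\E\,\frac{n+1}{n'+1}=\frac{1-p^{n+1}}{1-p}\le\frac1{1-p}.
\]
By Jensen's inequality, $\psi(n_t)$ decreases at an expected rate of at most $2\kappa$. Hence $\E\,\mathrm{TV}\le4\kappa T+\log P$. In this part $\psi(0)=0$, so the additive $1$ in~\eqref{eq:moves} and~\eqref{eq:master} is absent. This proves part 1.

\step{Part 2}
If $j$ of $n\ge1$ ones leave, then $\psi$ falls by at most $\psi(n)j/n$. So $\psi(n_t)$ decreases at an expected rate of at most $\E\psi(n_t)$. We have $\E n_t\le\sum_{i\ge0}e^{-i/M}\le M+1$. Thus $\E\psi(n_t)\le C$ and $\E\,\mathrm{TV}\le C(T+1)$.

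It remains to bound $\E\,\Gamma$. For $t<1$ we use $\Gamma\le\sqrt M$. For $t\ge1$, consider the last $L\le M$ packets to enter before time $t$. Each is a one with conditional probability at least $\eps$, given the past. So more than $\eps L/2$ of them are ones, except with probability $e^{-\eps L/8}$. The expected number of these $L$ packets that have already left is at most $L^2/M$. By Markov's inequality,
\[
\Pr[n_{t-}<\eps L/4]\le e^{-\eps L/8}+\frac{4L}{\eps M}.
\]
This bound is trivially true for $L>M$ as well. For $y\ge1$, the choice $L=\lceil8(y+\log M)/\eps\rceil$ gives $\Pr[n_{t-}<y]\le C_\eps(y+\log M)/M$. Summing over powers of two,
\[
\E\,\Gamma\le1+\sum_{y=2,4,8,\dots;\ y\le2M}\Big(\frac{2M}y\Big)^{1/2}\Pr[n_{t-}<y]\le C_\eps.
\]
Substituting in~\eqref{eq:master} proves part 2.\qed

\subsection{Weak correlations and short delays suffice}

\begin{lemma}\label{lem:beta}
Let $0<\rho\le\frac14$ and $\gamma=1/\rho-1$. The memoryless queue $\Lambda(dp)=\gamma(1-p)^{\gamma-1}dp$ is a $\rho$-correlated delay process. For every $\eps$, its capacity with feedback is at most $C\rho^{-1/3}$.
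\end{lemma}
\begin{proof}
The delay sequence is a shift-equivariant function of an i.i.d.\ sequence, namely the shocks of each micro-interval and the private randomness of each packet. So it is stationary and mixing.

Two packets that are both present leave together at rate $\int p\,d\Lambda=\rho$. Let $H_i(t)$ be the indicator that packet $i$ has left by time $t$, minus the time it has spent in the queue. This is a martingale. For $i\ne j$,
\[
d\langle H_i\rangle=\mathbf 1\{i\text{ present}\}\,dt,\qquad d\langle H_i,H_j\rangle=\rho\,\mathbf 1\{i,j\text{ present}\}\,dt.
\]
For bounded $f$ we have $f(\Delta_i)-\E f(\Delta_i)=\int\phi\,dH_i$, where $\phi(t_i+t)=f(t)-\E f(t+\Delta_i)$. Represent $g(\Delta_j)$ in the same way with a function $\phi'$. The covariance is then $\rho\,\E\int\phi\phi'\,\mathbf 1\{i,j\text{ present}\}\,dt$. By Cauchy--Schwarz, the process is $\rho$-correlated.

Since $\gamma\ge3$, the function $k(u)=\gamma(1-e^u)_+^{\gamma-1}$ has an absolutely continuous square root, and
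\[
4\int\big((\sqrt k)'\big)^2du=\gamma(\gamma-1)^2\int_0^1p(1-p)^{\gamma-3}dp=\frac{\gamma(\gamma-1)}{\gamma-2}\le2\gamma.
\]
On an interval $A$ the function $k$ takes the value $k_A$ somewhere. So $(\sqrt k-\sqrt{k_A})^2\le|A|\int_A((\sqrt k)')^2$ throughout $A$. If $k_A>0$, the inequality $d(x\|y)\le(x-y)^2/y$ gives
\[
\Ent(A)\le\int_A(\sqrt k-\sqrt{k_A})^2\,\frac{(\sqrt k+\sqrt{k_A})^2}{k_A}\le4|A|^2\int_A\big((\sqrt k)'\big)^2.
\]
Hence $J(\delta)\le2\gamma\delta^2$ and $W\le3\gamma^{1/3}$. Also $\kappa\le\int(1-p)^{-1}d\Lambda\le\frac32$. Now apply Lemma~\ref{lem:upper}(1).
\end{proof}

Because Lemma~\ref{lem:upper}(1) allows arbitrary entry times, one short stretch of such a medium bounds the capacity of a whole line.

\begin{corollary}\label{cor:stage}
Fix $\Lambda$ with $W<\infty$, and fix $t_0>0$. Let the packets first undergo arbitrary delays and flips. Then pass them through an independent copy of the queue $\Lambda$, rescaled to have mean delay $t_0$. The resulting channel has capacity at most $C\kappa W/t_0$.
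\end{corollary}
\begin{proof}
Let $w$ consist of the message and the times at which ones enter the last queue. Apply Lemma~\ref{lem:upper}(1) with duration $T/t_0$ and $P=MT$.
\end{proof}

\section{Infinite Capacity Regime and Matching Lower Bounds}
\label{sec:infinite}

Both of our protocols divide time into slots and send one symbol in each slot. The following random coding lemma turns information about single symbols into reliable communication.

\begin{lemma}\label{lem:coding}
Fix $M$, and send i.i.d.\ symbols $U_i$ in consecutive slots of length $t_0$, each by a fixed rule. Let $\bar U_i$ be a fixed finite-valued function of $U_i$. Let $V_i$ be a fixed finite-valued function of the output in a bounded window around slot $i$. Then, for any delay process, the capacity is at least $I(\bar U_0;V_0)/t_0$, where the information is computed in the system that runs over all of $\R$.
\end{lemma}
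\begin{proof}
The pairs $(\bar U_i,V_i)$ form an ergodic sequence, since the delays are mixing and the symbols and flips are i.i.d. Almost surely only finitely many packets sent before time $0$ are present at time $0$, and they all eventually leave. So in the system started empty, the empirical law of the first $N$ pairs still converges to the law of $(\bar U_0,V_0)$. The boundedly many slots near the two ends do not matter.

Draw the codewords independently from the symbol law. Decode to the unique codeword whose joint empirical law with $(V_i)$ is within a small fixed distance of this limit. The transmitted codeword passes the test with probability tending to $1$. Any other codeword is independent of $(V_i)$. It therefore has a given joint type of mutual information $I'$ with probability at most $e^{-NI'}$. There are polynomially many types, so a union bound allows every rate below $I(\bar U_0;V_0)$ per slot. Some fixed codebook does at least as well as the average.
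\end{proof}

\subsection{Memoryless queues}

\begin{lemma}\label{lem:lower}
For every $\Lambda$ and every $0\le\eps<\frac12$, $\mcap(\Lambda,\eps)\ge c_\eps W(\Lambda)$. In particular, the capacity is infinite if $W=\infty$.
\end{lemma}

\step{Proof Idea}
In a slot of length $3\tau$ the sender adds a variable number of ones to the queue, waits, and then adds the complementary number. Every slot then has the same total input, so the receiver can work out the content of the queue at the start of each slot. During the wait, the symbol changes this content by a factor $1+O(\tau)$. As long as the receiver knows little about the symbol, it learns at a rate comparable to $J$ at that scale. Thus a slot carries either a constant amount of information or about $\tau J$. We prove this in the limit $M=\infty$ and then return to finite $M$.

\subsubsection{Learning the scale}

We first show that~\eqref{eq:Jmin} survives, up to a constant, when a tenth of the shifts are discarded.

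\begin{lemma}\label{lem:static}
Suppose $b=0$. Let $S$ be a measurable subset of an interval of length $\ell$, with $|S|\ge0.9\,\ell$. For every $\sigma$-finite measure $g$,
\[
F:=\frac1\ell\int_SD(\mu_\theta\|g)\,d\theta\ge cJ(\ell).
\]
\end{lemma}
\begin{proof}
Suppose $\mu$ gives positive mass to a Lebesgue null set $A$. By Fubini's theorem, $g(A+\theta)=0$ for almost every $\theta$, whereas $\mu_\theta(A+\theta)>0$. So $F=\infty$.

We may therefore assume that $\mu$ has the density $k$, and that $F<\infty$. Replace $g$ by the minimizer $g(v)=|S|^{-1}\int_Sk(v-\theta)\,d\theta$. Some $\theta\in S$ has $D(\mu_\theta\|g)\le2F$. After translating $S$ and $g$, this $\theta$ is $0$. Thus $S\subseteq[-\ell,\ell]$ and $D(k\|g)\le2F$.

Let $\omega(y)=\int(\sqrt{k(v+y)}-\sqrt{k(v)})^2dv$. By~\eqref{eq:hell},
\[
\omega(y)\le2D(\mu_\theta\|g)+2D(\mu_{\theta+y}\|g)\qquad\text{for every }\theta.
\]
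If $|y|\le\ell/2$ then $|S\cap(S-y)|\ge0.3\,\ell$. Integrating over this set gives $\omega(y)\le CF$. Since $\sqrt\omega$ is subadditive, $\omega(y)\le CF$ for all $|y|\le2\ell$.

Next we observe that
\begin{equation}\label{eq:quasi}
y\le4z\quad\Longrightarrow\quad d(x\|z)\le C\big(d(x\|y)+(\sqrt x-\sqrt z)^2\big).
\end{equation}
For $x\le64z$ this follows from~\eqref{eq:hell}. For $x>64z$ we have $d(x\|y)\ge d(x\|4z)\ge\frac13x\log(x/z)\ge\frac13d(x\|z)$.

Let $z_u$ be the average of $k$ on $[u-\ell,u+2\ell]$. For $v\in[u,u+\ell]$ we have $g(v)\le4z_u$. By convexity,
\[
(\sqrt{k(v)}-\sqrt{z_u})^2\le\frac1{3\ell}\int_{-2\ell}^{2\ell}\big(\sqrt{k(v+y)}-\sqrt{k(v)}\big)^2dy.
\]
Apply~\eqref{eq:quasi} in the bound $\Ent([u,u+\ell])\le\int_u^{u+\ell}d(k(v)\|z_u)\,dv$. Integrating over $u$ and dividing by $\ell$, we get
\[
J(\ell)\le CD(k\|g)+C\sup_{|y|\le2\ell}\omega(y)\le CF.\qedhere
\]
\end{proof}

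\subsubsection{Proof of Lemma~\ref{lem:lower}}

\step{Sender Protocol}
Let $\tau=1/(6N)$ for an integer $N\ge40$. Slots have length $3\tau$, and the symbols are uniform on $[0,1]$. In the slot $[0,3\tau)$, with symbol $U$, set $X(t)=1$ on
\[
[0,U\tau)\cup[2\tau,\,2\tau+(1-U)\tau)
\]
and $X(t)=0$ elsewhere. Treat the other slots in the same way, and send the bits $X(t_j)$. After noise, the mean input is $x(t)=\eps+\eta X(t)$. Its integral over any slot is the constant $\chi=(3\eps+\eta)\tau\ge\tau$.

\step{The limiting channel}
Run the system over all of $\R$. Define the queue content and the cumulative output by
\[
Q(t)=\int_{-\infty}^tx(s)R(s,t)\,ds,\qquad Y(t)=\int_0^tx(s)\,ds-Q(t)+Q(0).
\]
Then $\E Q(t)\le1$. The path $Y$ is right-continuous. It jumps by $pQ(t-)$ at a shock $(t,p)$, and its continuous part is $b\int_0^tQ$.

The value $Q(0)$ is almost surely a function of $Y$. Indeed, for each integer $l\ge1$,
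\[
Q(0)=Q(-3\tau l)+l\chi+Y(-3\tau l),
\]
and by the ergodic theorem the averages of $Q(-3\tau l)$ over $l$ converge to the constant $\E Q(0)$. During the waiting period $\tau<t\le2\tau$ we have
\begin{equation}\label{eq:B}
Q(t-)=B_t+\eta\tau U,\qquad\text{where }B_t=Q(0)+\eps t-Y(t-).
\end{equation}

\begin{claim}\label{clm:slot}
$I(U;Y)\ge c\min\{1,\ \tau J(\eta\tau/20)\}$.
\end{claim}
\begin{proof}
If $b>0$, the continuous part of $Y$ determines $Q$. By~\eqref{eq:B}, $Y$ then determines $U$, and $I(U;Y)=\infty$. So assume $b=0$.

Let $\mathcal G_t$ be generated by $Q(0)$ and the path $Y$ on $[0,t]$. Then $B_t$ is predictable. Call a time $t\in(\tau,2\tau]$ \emph{good} if $\frac1{40}\le B_t\le10$. The interval $[-\frac12,0)$ consists of $N$ slots, so $Q(t-)\ge R(-\frac12,t)/6$. This $R$ lies in $[0,1]$ and has mean at least $0.6$, so it is at least $\frac15$ with probability at least $\frac12$. In that event $B_t\ge\frac1{30}-\tau\ge\frac1{40}$. Also $\Pr[Q(t-)>10]\le0.1$. Hence each $t\in(\tau,2\tau]$ is good with probability at least $0.4$.

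At good times put $\theta_t(u)=\log(B_t+\eta\tau u)$. Consider the points $(t,v)$ such that $t$ is good and $Y$ jumps by $e^v$ at time $t$. In the filtration that also contains $U$, their intensity is $\mu_{\theta_t(U)}$. In the filtration $\mathcal G$ it is
\[
g_t=\int\mu_{\theta_t(u)}\,\pi_t(du),
\]
where $\pi_t$ is a predictable version of the law of $U$ given $\mathcal G_{t-}$. Here we apply Proposition~\ref{prop:pp}(2) on each set $\{v\ge-L\}$, where the total mass is bounded. We claim that
\begin{equation}\label{eq:kab}
I(U;Y)\ge\E\int_\tau^{2\tau}\mathbf 1\{t\text{ good}\}\int D(\mu_{\theta_t(u)}\|g_t)\,\pi_t(du)\,dt.
\end{equation}
This is one half of the usual information formula for point processes (compare~\cite{Kabanov}). We prove it because our intensities may be infinite or singular.

Let $f(t,u,v)$ be a jointly measurable version of $\log(d\mu_{\theta_t(u)}/dg_t)(v)$, taken to be $+\infty$ on the singular part, and then clipped to $[-L,L]$. Set $f=0$ if $v<-L$ or if $t$ is not good. Put
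\[
G(u)=\sum_{\text{points}}f(t,u,v)-\iint\big(e^{f(t,u,v)}-1\big)\,g_t(dv)\,dt.
\]
For each fixed $u$ this is a function of $Y$, and $\E e^{G(u)}\le1$ by Proposition~\ref{prop:pp}(3). Proposition~\ref{prop:info}(2) gives
\[
I(U;Y)\ge\E\,G(U)=\E\int\Big(\int f(t,U,\cdot)\,d\mu_{\theta_t(U)}-\int\big(e^{f(t,U,\cdot)}-1\big)\,dg_t\Big)dt.
\]
The expression $xf-y(e^f-1)$ in~\eqref{eq:young} increases from $0$ to $d(x\|y)$ as $f$ moves from $0$ to $\log(x/y)$. Letting $L\to\infty$ therefore proves~\eqref{eq:kab}, by monotone convergence.

We may assume that $I(U;Y)$ is below a small absolute constant, as otherwise the claim holds. The expected relative entropy of $\pi_t$ from the uniform law is at most $I(U;Y)$. By the inequalities of Markov and Pinsker, with probability at least $0.9$ the law $\pi_t$ has a density within $0.01$ of $1$ in $L^1$. This density is then at least $\frac12$ outside a set of measure $0.02$. So for each $t$, with probability at least $0.3$, this holds and $t$ is good.

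In that event, $\theta_t$ maps $[0,1]$ onto an interval of length $\ell\in[\eta\tau/20,\,40\eta\tau]$, and its derivative lies in $[\ell/2,2\ell]$. The image of $\pi_t$ therefore has density at least $1/(4\ell)$ on a subset of measure at least $0.9\,\ell$. By Lemma~\ref{lem:static}, the inner integral in~\eqref{eq:kab} is at least $cJ(\ell)$. Since $\delta J(\delta)$ is increasing, $J(\ell)\ge J(\eta\tau/20)/800$. Integrating over $t$ proves the claim.
\end{proof}

\step{Receiver Protocol}
Choose a countable dense set of thresholds, none of which is an atom of $Y(t)$ for any rational $t$. Comparisons of these values $Y(t)$ with these thresholds generate $\sigma(Y)$. By Proposition~\ref{prop:info}(3), there are a finite quantization $\bar U$ of $U$ and a function $V$ of finitely many such comparisons with
\[
I(\bar U;V)\ge\tfrac12\min\{1,I(U;Y)\}.
\]

Now let $M\to\infty$ through multiples of the denominators of $\tau$ and of the finitely many times used by $V$. Use the same shocks and symbols for every $M$. Given these, the number of ones present just before the entry at time $t$ is a sum of independent Bernoulli variables. Their means are $x(t_j)R(t_j,t)$, for $t_j<t$.

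After division by $M$, the conditional mean of this sum is a Riemann sum for $Q(t)$. It converges because $x$ is bounded and piecewise constant, and $R(\cdot,t)$ is monotone and integrable. The conditional variance tends to $0$. Likewise, the number of ones entering in a fixed interval, divided by $M$, converges to the integral of $x$. So the cumulative output divided by $M$ converges to $Y(t)$ in probability at each of the relevant times.

The receiver computes $V$ from this normalized output, and does the same in every slot. The joint law of $\bar U$ and this statistic converges to that of $(\bar U,V)$. Taking $M$ large, Lemma~\ref{lem:coding} and Claim~\ref{clm:slot} give
\begin{equation}\label{eq:lower}
\mcap(\Lambda,\eps)\ge c\min\Big\{N,\ J\Big(\frac\eta{120N}\Big)\Big\}\qquad\text{for every }N\ge40.
\end{equation}

\step{Choice of slot length}
If $W=\infty$, then $J$ is infinite on $(0,1]$, and we let $N\to\infty$. If $9600/\eta\le W<\infty$, take $N=\lfloor\eta W/240\rfloor$. By~\eqref{eq:W}, $J(\eta/(120N))\ge W-120N/\eta\ge W/2$, so the capacity is at least $c\eta W$. If $W<9600/\eta$, take $N=40$. The bound $J(\delta)\ge c\delta^2$ from Lemma~\ref{lem:ref} then gives capacity at least $c\eta^2\ge c_\eps W$.\qed

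\subsection{General delay processes}

\begin{lemma}\label{lem:rho}
If $\rho+1/M$ is small enough in terms of $\eps$, then every $\rho$-correlated delay process allows rate $c_\eps(\rho+1/M)^{-1/3}$ at granularity $M$.
\end{lemma}

\step{Proof Idea}
As in~\cite{KS}, the receiver compares the counts in two windows. We weight the windows so that all earlier packets cancel exactly in expectation. Second moments then suffice.

\begin{proof}
Let $\delta\le1$ be a multiple of $1/M$. In the slot $[0,2\delta)$, every transmitted bit equals one uniform bit $U$. The receiver computes $G=\sum_jZ_jF_j$, where
\[
F_j=\mathbf 1\{t_j+\Delta_j\in(\delta,2\delta]\}-e^{-\delta}\,\mathbf 1\{t_j+\Delta_j\in(0,\delta]\}.
\]
Since $\Delta_j$ is exponential, $\E F_j=0$ for packets outside the slot. For $t_j\in[0,\delta)$ the mean is $e^{t_j-\delta}-e^{-\delta}\ge0$, and for $t_j\in[\delta,2\delta)$ it is $1-e^{t_j-2\delta}$. Thus
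\[
\E[G\mid U]=(\eps+\eta U)a,\qquad a:=\sum_j\E F_j\ge\delta^2M/4.
\]

Let $\sigma_j^2=\Var F_j$. This is zero for $t_j\ge2\delta$, and at most $2\delta e^{\min(t_j,0)}$ otherwise. Conditionally on all the $Z_j$, the variance of $G$ is at most
\[
\sum_j\sigma_j^2+\rho\Big(\sum_j\sigma_j\Big)^2\le C\delta M+C\rho\delta M^2.
\]
Given $U$, the conditional mean $\sum_jZ_j\E F_j$ has variance at most $2\delta M$. Let $V$ indicate whether $G>a/2$. By Chebyshev's inequality,
\[
\Pr[V\ne U]\le\frac{C(\rho+1/M)}{\eta^2\delta^3}.
\]
This is at most $\frac14$ for $\delta=C_\eps(\rho+1/M)^{1/3}$, rounded up to a multiple of $1/M$. Then $I(U;V)\ge c$, and Lemma~\ref{lem:coding} completes the proof.
\end{proof}

\section{Conclusions}
\label{sec:conclude}

A purely random delay can give a channel a finite capacity that no refinement of the sender's clock or the receiver's instruments will exceed. The infinite capacity found in~\cite{KS} depends on the independence of the delays. It can be destroyed by arbitrarily weak correlations (Theorem~\ref{thm:rho}), or by an arbitrarily short additional random delay (Corollary~\ref{cor:stage}). Several questions remain.
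\begin{description}
\item[Exact Values] Theorem~\ref{thm:formula} leaves a constant factor open, and at $\eps=0$ it leaves the factor $\kappa$ as well. We do not know the exact capacity even for the queue that releases batches of size $j$ at rate $1/j$.
\item[Delays with Memory] Theorem~\ref{thm:rho} and Corollary~\ref{cor:stage} cover delays with memory, but our necessary and sufficient condition does not. The next case would be a queue in which the effect of a shock on a packet depends on the packet's age.
\item[Physical Media] These are theorems about a model. They identify the property to look for in a real medium, namely shared fluctuations whose sizes are spread smoothly on a logarithmic scale. Whether a given wire or fluid has this property is a question for experiment.
\end{description}

\end{document}
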